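\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\entrk}{entrk}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}

\title[Periodic points beyond entropy rank one]{Sharp Periodic Point
Growth Beyond Entropy Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A44, 37C35, 22D40, 11G50, 11T23}

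\begin{document}

\begin{abstract}
Periodic point counts for algebraic $\Z^d$-actions of zero entropy are
greatest common divisors, the simplest being $\gcd(2^n-1,3^n-1)$, and
their true size has been a matter of conjecture. We determine it for
mixing actions on connected groups defined by sufficiently many
equations that are linear, and in general position, in sufficiently
many of the variables. If the entropy rank is $k$, then the logarithm
of the number of points of period $n$ is $O(n^{k-1}\log n)$, and this
order is attained. Apart from the primes dividing $n$ and finitely many
others, the logarithm is an explicit sum over prime powers, with a
power-saving error.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an action of $\Z^d$ by automorphisms of a compact
metrizable abelian group $X$. A point has \emph{period $n$} if it is
fixed by $\alpha^{\mathbf m}$ for every $\mathbf m\in n\Z^d$, and these
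points form a closed subgroup $F_n(\alpha)$. Lind, Schmidt and
Ward~\cite{LSW} proved that $n^{-d}\log|F_n(\alpha)|$ converges to the
entropy when $\alpha$ is expansive. Versions without expansiveness are
due to Lind, Schmidt and Verbitskiy~\cite{LSV} and to
Dimitrov~\cite{Dim}. If the entropy is zero, these results give only
$\log|F_n(\alpha)|=o(n^d)$.

Actions of zero entropy are graded by their \emph{entropy rank} $k$,
the largest rank of a subgroup of $\Z^d$ acting with positive entropy.
Miles and Ward~\cite{MW} showed that for expansive ergodic actions with
$k=1$, the periodic points of the individual maps $\alpha^{\mathbf m}$
determine the expansive subdynamics of Boyle and Lind~\cite{BL}. They
also showed that for Noetherian actions with $k>1$ all these counts are
infinite. The groups $F_n(\alpha)$ remain finite for an expansive
action of any rank, and the first thing to ask is how large they are.

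For connected $X$ this is a question in arithmetic. The
$\times2,\times3$ system has $|F_n|=\gcd(2^n-1,3^n-1)$. Bugeaud,
Corvaja and Zannier~\cite{BCZ} used the subspace theorem to prove
$\log|F_n|=o(n)$ in this case, and the generalization in~\cite{CZ05}
was applied to entropy rank one by Miles~\cite{Miles}. The truth is
expected to be $n^{o(1)}$ (compare Ailon and Rudnick~\cite{AR}), but no
bound $O(n^{1-\delta})$ is known. In general $|F_n|$ is the size of the
intersection of a $k$-dimensional scheme over $\Z$ with the $n$-torsion
of a torus, and B\'ezout's theorem suggests the upper bound $O(n^k)$
for its logarithm. Campagna and Dill~\cite{CD}, partly with Wilms, have
conjectured that such unlikely intersections are small compared with
the complexity of the subgroup. They prove their conjecture in
dimension one and obtain a partial result in dimension two. We know of
no mixing action of zero entropy on a connected group for which the
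order of growth of $\log|F_n|$ has been determined.

There is one evident source of periodic points. Suppose that $\alpha$
is defined by a variety $V$ of dimension $r=k-1$ and codimension
$c=d-r$. Each point of $V$ in characteristic $p$ whose coordinates are
$n$th roots of unity contributes a factor $p$ to $|F_n|$. Over $\F_q$
there are about $q^r$ points, and a proportion $(\gcd(n,q-1)/q)^d$ of
them should be of this kind. This suggests that
\begin{equation}\label{eq:heuristic}
\log|F_n(\alpha)|\approx\sum_{q\ge2}\Lambda(q)\frac{\gcd(n,q-1)^d}{q^c},
\end{equation}
where $\Lambda$ is the von Mangoldt function. The sum is dominated by
prime powers $q$ for which $q-1$ is a simple rational multiple of $n$.
The difficulty is that the sum does not see sporadic primes, possibly
of exponential size, over which $V$ has a few such points by accident.

In this paper we prove~\eqref{eq:heuristic} for actions defined by at
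least $c_0$ equations that are linear, and in general position, in at
least $c+c_0$ of the variables, where $c_0$ is an absolute constant.
The dependence on the other variables is arbitrary, subject to two mild
conditions. After discarding the primes dividing $n$ and finitely many
others, the error in~\eqref{eq:heuristic} is $O(n^{r-1/d})$. With no
primes discarded,
\[
1\le\limsup_{n\to\infty}\frac{\log|F_n(\alpha)|}{n^{k-1}\log n}<\infty.
\]
The precise statement is Theorem~\ref{thm:main}. Thus the B\'ezout
bound is too large by a full power of $n$, up to a logarithm, and the
periodic point counts detect the entropy rank. The constant $c_0$ is
large and we do not compute it. Our method gives nothing for
$\times2,\times3$, and the problem for a general variety $V$ remains
open.

The sporadic primes are controlled by Stepanov's method. This has been
applied to multiplicative subgroups, one prime at a time, by Heath-Brown
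and Konyagin~\cite{HBK}, Shkredov and Vyugin~\cite{SV}, and Corvaja and
Zannier~\cite{CZ13}. Here the auxiliary polynomials are constructed in
characteristic zero and used at all primes together, through arithmetic
intersection theory. Saving a full power of $n$ requires several of them
to meet properly, and the zero estimate that ensures this
(Lemma~\ref{lem:zero}) is the main step. The remaining primes are
treated with the sum--product theorem, whose use for multiplicative
subgroups goes back to Bourgain, Glibichuk and Konyagin~\cite{BGK}.

\section{Ranks and Modules}

Write $R_d=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. A countable $R_d$-module
$M$ gives an action $\alpha_M$ on the compact group $\widehat M$, dual
to multiplication by the monomials; we refer to Schmidt~\cite{Sch} for
this correspondence. For a non-principal prime ideal $\mathfrak q$, the
entropy rank of $\alpha_{R_d/\mathfrak q}$ is the Krull dimension of
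$R_d/\mathfrak q$ by~\cite[Prop.~7.3]{ELMW}.

\begin{definition}\label{def:admissible}
Let $2\le c$ and $c+2\le s\le d$, and let
\[
f_j=\sum_{i=1}^{s}a_{ji}u_i+g_j(u_{s+1},\dots,u_d)\qquad(1\le j\le c),
\]
where the $a_{ji}$ are integers and the $g_j$ are Laurent polynomials
with integer coefficients (constants if $s=d$). Let
$\mathcal A\subset\Z^d$ be the set of exponents occurring in
$f=(f_1,\dots,f_c)$. The system $f$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] the $c\times c$ minors of $(a_{ji})$ are non-zero and have
no common factor;
\item[(A2)] the differences of elements of $\mathcal A$ generate
$\Z^d$; and
\item[(A3)] $f$ has no zero whose coordinates are all roots of unity.
\end{enumerate}
\end{definition}

Fix an admissible system, and put $M=R_d/(f_1,\dots,f_c)$,
$\alpha=\alpha_M$ and $r=d-c$. Condition (A3) says that every
$F_n=F_n(\alpha)$ is finite, and it holds whenever $\alpha$ is
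expansive. By (A1), the ring $M$ is obtained from a polynomial ring in
$s-c$ variables over $\Z[u_{s+1}^{\pm1},\dots,u_d^{\pm1}]$ by inverting
$u_1,\dots,u_s$, which are polynomials of degree one with pairwise
non-proportional linear parts. Hence $M$ is a domain of characteristic
zero and Krull dimension $r+1$, in which $u_1,\dots,u_d$ are
multiplicatively independent. So $\widehat M$ is connected, $\alpha$ is
mixing~\cite[Th.~6.5]{Sch}, and $\entrk(\alpha)=r+1<d$.

Let $N$ be the absolute value of the product of $|\mathcal A|!$, the
$c\times c$ minors of $(a_{ji})$, and the non-zero coefficients of the
$g_j$. Let $C_1$ be the absolute constant in Lemma~\ref{lem:sumproduct}
below, and set
\[
\nu=280C_1,\qquad\rho=3\nu,\qquad c_0=9\rho .
\]
\emph{From now on we assume that $c\ge c_0$ and $s\ge c+c_0$.} Put
$D=\rho+c$, so that $D\ge10\rho$ and $s\ge D+3$. Implied constants
depend only on $f$ unless otherwise stated.

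Write $\mu_n$ for the group of $n$th roots of unity. A \emph{slice} is
obtained by giving $(u_{D+1},\dots,u_d)$ a value
$\mathbf z\in\mu_n^{d-D}$, so there are $n^{r-\rho}$ slices. On a slice
the equations $f=0$ can be solved in terms of $t=(u_1,\dots,u_\rho)$,
giving
\[
u_i=\ell_i(t)=\lambda_i(t)+\beta_i(\mathbf z)\qquad(1\le i\le D).
\]
Here $N\lambda_i$ is a linear form with integer coefficients, not
depending on $\mathbf z$, and $N\beta_i(\mathbf z)$ is a sum of $O(1)$
numbers from $\pm\mu_n$. By (A1),
\begin{equation}\label{eq:mds}
\text{any $\rho$ of the $\lambda_i$ form a basis of the linear forms
over $\Z[1/N]$.}
\end{equation}
A slice is \emph{generic} if any $\rho+1$ of the functions
$1,\ell_1,\dots,\ell_D$ are linearly independent over $\C$.

\begin{lem}\label{lem:generic}
All but $O(n^{r-\rho-2})$ slices are generic.
\end{lem}

\begin{proof}
By~\eqref{eq:mds} we need only consider functions $\ell_i$, $i\in I$,
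with $|I|=\rho+1$. Some non-zero combination of the $f_j$ omits the
$c-1$ variables $u_i$ with $i\le D$, $i\notin I$. By (A1) it has the
form $\sum_{i\in I}\gamma_iu_i+\sum_{D<i\le s}\gamma_iu_i+g$ with all
the displayed $\gamma_i$ non-zero. The $\ell_i$, $i\in I$, are
dependent only if $\sum_{D<i\le s}\gamma_iu_i+g$ vanishes at
$\mathbf z$. Fix all coordinates of $\mathbf z$ except the first three.
An equation $\gamma z+\gamma'z'=b$ has at most two solutions on the
unit circle if $b\ne0$, and at most $n$ solutions in $\mu_n$ if $b=0$.
So there are at most $3n$ choices for these three coordinates.
\end{proof}

\section{Periodic points}

By duality $|F_n|=|A_n|$, where
\[
A_n=R_d/(f_1,\dots,f_c,u_1^n-1,\dots,u_d^n-1).
\]
Write $L_p(n)$ for the logarithm of the $p$-part of $|F_n|$. Let $\W$
be the ring of Witt vectors of $\Fb$, with valuation $v$ normalized by
$v(p)=1$. If $p\nmid n$ then $\mu_n\subset\W$ injects into $\Fb$, and
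$A_n\otimes\W$ is the product of the rings
$\W/(f_1(\zeta),\dots,f_c(\zeta))$ over $\zeta\in\mu_n^d$. Therefore
\begin{equation}\label{eq:local}
L_p(n)=\log p\sum_{\zeta\in\mu_n^d}e_p(\zeta),\qquad
e_p(\zeta)=\min_jv(f_j(\zeta)).
\end{equation}
Let $X_p(n)$ be the number of $\zeta$ with $e_p(\zeta)\ge1$. A non-zero
$f_j(\zeta)$ is an algebraic integer of degree at most $n$ with bounded
conjugates, so (A3) gives
\begin{equation}\label{eq:liouville}
e_p(\zeta)\log p\ll n.
\end{equation}

\begin{eg}
For the $\times2,\times3$ system, given by $f=(u_1-2,u_2-3)$, the
variety is a single point. Here $X_p(n)$ is $1$ if $p$ divides both
$2^n-1$ and $3^n-1$, and is $0$ otherwise. Every prime $p>3$ with
$p-1\mid n$ contributes, as in~\eqref{eq:heuristic}. The open problem
is to bound the contribution of the other primes. In positive dimension
one can differentiate along the variety, and this is what we shall use
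in Section~\ref{sec:aux}.
\end{eg}

In the rest of this section $p\nmid nN$. The \emph{energy} of a finite
subset $\Gamma$ of an abelian group is the number of solutions of
$x+y=x'+y'$ in $\Gamma$. It is the fourth power of the $L^4$ norm of
the Fourier transform of $1_\Gamma$. Let $E_j$ be the energy of the
image of $\mu_n$ in $\W/p^j$.

\begin{lem}\label{lem:holder}
Each slice contains at most $E_j^\nu$ points $\zeta\in\mu_n^d$ with
$e_p(\zeta)\ge j$.
\end{lem}

\begin{proof}
Such a point is determined by its first $\rho$ coordinates. Its first
$4\nu$ coordinates satisfy the $\nu$ congruences
\[
\zeta_i-\lambda_i(\zeta_1,\dots,\zeta_\rho)\equiv\beta_i\pmod{p^j}
\qquad(\rho<i\le4\nu).
\]
By~\eqref{eq:mds}, every $\nu\times\nu$ minor of this system is a unit
at $p$. Let $G$ be a finite additive subgroup of $\W/p^j$ containing
$\mu_n$ and the $\beta_i$. By Fourier inversion, the number of
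solutions is at most the mean over $\chi\in\widehat G^{\nu}$ of
$\prod_{i=1}^{4\nu}|\widehat{1_{\mu_n}}(\chi_i)|$, where $\chi_i$ is
the combination of the components of $\chi$ given by the $i$th column.
Any $\nu$ of the $\chi_i$ are independent and uniformly distributed.
Split the product into four blocks of $\nu$ factors and apply
H\"older's inequality.
\end{proof}

For a power $q$ of $p$ write $n_q=\gcd(n,q-1)=|\mu_n\cap\F_q|$.

\begin{lem}\label{lem:sumproduct}
There is an absolute integer $C_1\ge1$ with the following property. Put
$H_p=(2n^3/E_1)^{C_1}$. If $H_p<n$, then there is a power $q$ of $p$
with $q\le H_pn$ and $n_q\ge n/H_p$.
\end{lem}

\begin{proof}
Put $K=2n^3/E_1\ge2$. In this proof implied constants are absolute. The
Balog--Szemer\'edi--Gowers theorem gives $\Gamma\subset\mu_n$ with
$|\Gamma|\ge K^{-O(1)}n$ and $|\Gamma+\Gamma|\le K^{O(1)}|\Gamma|$.
Also $|\Gamma\cdot\Gamma|\le n\le K^{O(1)}|\Gamma|$. By the
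sum--product theorem for arbitrary fields (see~\cite{BKT}
and~\cite[Th.~2.55]{TV}), either $|\Gamma|\le K^{O(1)}$, or all but
$K^{O(1)}$ elements of $\Gamma$ lie in a dilate $x\F_q$ of a subfield
with $q\le K^{O(1)}|\Gamma|$. If $C_1$ is large and $K^{C_1}<n$, then
the second case holds and $|\mu_n\cap x\F_q|\ge|\Gamma|/2$. This
intersection is a coset of $\mu_n\cap\F_q$.
\end{proof}

Since $\nu=280C_1$, we have
\begin{equation}\label{eq:saving}
E_1^\nu=2^\nu n^\rho H_p^{-280}.
\end{equation}
For $H\ge1$ let $\mathcal Q(H)$ be the set of prime powers $q$ coprime
to $nN$ with $q\le Hn$ and $n_q\ge n/H$. Such a $q$ is determined by
the positive integers $n/n_q\le H$ and $(q-1)/n_q\le H^2$, so
\begin{equation}\label{eq:few}
|\mathcal Q(H)|\le H^3.
\end{equation}

\begin{definition}
Let $n\ge2$. A prime $p\nmid nN$ is \emph{special} if
$H_p\le n^{1/20}$, and \emph{ordinary} otherwise.
\end{definition}

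At the special primes, multiplicities in~\eqref{eq:local} can be
ignored.

\begin{lem}\label{lem:thick}
We have $\sum_{p\text{ special}}\bigl(L_p(n)-X_p(n)\log p\bigr)\ll n^{r-1}$.
\end{lem}

\begin{proof}
We first show that the energy of $\mu_{q-1}$ in $\W/p^2$ is
$O(q^{5/2})$. For $q=p$ this is the fourth moment bound for Heilbronn's
sum~\cite[Th.~2]{HBK}. Suppose that $q\ge p^2$, and count solutions of
$x+y\equiv b\pmod{p^2}$ in $\mu_{q-1}$. If $p\mid b$ then $y=-x$ and
$b\equiv0$, since $p$ is odd. Otherwise we may scale so that
$b\equiv1\pmod p$. Then $(x+y)^p\equiv1\pmod{p^2}$, while $x^p+y^p$ is
congruent to the image of $b$ under the Frobenius automorphism. Thus
$b$ determines the value modulo $p$ of
\[
\sum_{i=1}^{p-1}\frac1p\binom pi x^i(1-x)^{p-i}.
\]
This is a non-constant polynomial of degree at most $p$, so there are
at most $p$ solutions. The energy is therefore at most
$q^2+pq^2\le2q^{5/2}$.

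Let $p$ be special, and take $q$ from Lemma~\ref{lem:sumproduct}. Then
$\mu_n$ is covered by $H_p$ or fewer dilates of $\mu_{q-1}$ by units,
and the triangle inequality in $L^4$ gives
\[
E_2\ll H_p^4(H_pn)^{5/2}\le n^{3-7/40}.
\]
By Lemma~\ref{lem:holder}, only $O(n^{r-7\nu/40})=O(n^{r-49})$ points
have $e_p(\zeta)\ge2$. Each contributes $O(n)$ by~\eqref{eq:liouville},
and there are at most $n^{3/20}$ special primes by~\eqref{eq:few}.
\end{proof}

The terms of~\eqref{eq:heuristic} arise as follows.

\begin{lem}\label{lem:weil}
If $q\in\mathcal Q(H)$ is a power of $p$, then
\[
X_p(n)=n_q^dq^{-c}+O\bigl(H^{1/2}n^{r-1/2}+H^dn^{r-1}\bigr).
\]
\end{lem}

\begin{proof}
We first count the zeros of $f$ in $\mu_{n_q}^d\subset\F_q^d$. Fix
$\mathbf z$ and $t_2,\dots,t_\rho$, which can be done in $n_q^{r-1}$
ways. By~\eqref{eq:mds}, the $c+1$ functions
$\ell_1,\ell_{\rho+1},\dots,\ell_D$ are non-constant affine functions
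of $t_1$, and their roots are distinct for all but $O(n_q^{r-2})$
choices. When the roots are distinct, detect membership of $\mu_{n_q}$
with multiplicative characters. Weil's bound~\cite[Th.~5.41]{LN} shows
that all $c+1$ values lie in $\mu_{n_q}$ for
$n_q^{c+1}q^{-c}+O(q^{1/2})$ values of $t_1$. In all we obtain
$n_q^dq^{-c}+O(n^{r-1}q^{1/2})$ zeros.

Any other zero $x\in\mu_n^d$ has $x^q=\theta x$ with
$1\ne\theta\in\mu_{n/n_q}^d$, and then $f(x)=f(\theta x)=0$. There are
at most $H^d$ choices of $\theta$, so it is enough to show that each
allows $O(n^{r-1})$ points $x$.

If $\theta_1,\dots,\theta_s$ are not all equal, then the rows of
$(a_{ji})$ and $(a_{ji}\theta_i)$ together have rank greater than $c$.
For otherwise the $i$th column of $(a_{ji})$ would be an eigenvector of
a fixed matrix with eigenvalue $\theta_i$. This is impossible, because
the linear relation among any $c+1$ columns involves all of them. So
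each choice of $x_{s+1},\dots,x_d$ leaves at most $n^{s-c-1}$ points.

If $\theta_1=\dots=\theta_s$, then
$g_j(\theta x)-\theta_1g_j(x)=0$ for all $j$. By (A2) one of these
Laurent polynomials is non-zero. It allows $O(n^{d-s-1})$ values of
$(x_{s+1},\dots,x_d)$, each of which leaves at most $n^{s-c}$ points.
\end{proof}

\section{Auxiliary polynomials}\label{sec:aux}

We turn to the ordinary primes, of which there are infinitely many. Let
$\K=\mathbb Q(\mu_n)$, with ring of integers $\cO$. For a prime $\fp$
of $\cO$ put $w(\fp)=\log|\cO/\fp|/[\K:\mathbb Q]$, so that
$\sum_{\fp\mid p}w(\fp)=\log p$ for $p\nmid n$. Given a slice
$\mathbf z$, a prime $\fp\nmid nN$ and $\tau\in\mu_n^\rho$, put
\[
e(\fp,\tau)=\min_{1\le i\le D}v_\fp(\ell_i(\tau)^n-1).
\]
This is finite by (A3). For a set $\mathcal P$ of rational primes not
dividing $nN$, define
\[
S(\mathbf z,\mathcal P)=\sum_{p\in\mathcal P}\sum_{\fp\mid p}
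\sum_{\tau\in\mu_n^\rho}e(\fp,\tau)w(\fp).
\]
An element $x$ satisfies $x^n\equiv1\pmod{\fp^e}$ exactly when it is
congruent modulo $\fp^e$ to an element of $\mu_n$, which is then
unique. Hence~\eqref{eq:local} gives
\begin{equation}\label{eq:slices}
\sum_{p\in\mathcal P}L_p(n)=\sum_{\mathbf z}S(\mathbf z,\mathcal P).
\end{equation}
For each $\tau$, some $N^n(\ell_i(\tau)^n-1)$ is a non-zero algebraic
integer with conjugates of size $e^{O(n)}$. Taking norms gives the
trivial bound
\begin{equation}\label{eq:trivial}
S(\mathbf z,\mathcal P)\ll n^{\rho+1}.
\end{equation}
On a generic slice this can be improved by a factor $n^2$, provided
that no single prime carries too many points.

\begin{prop}\label{prop:stepanov}
Let $\mathbf z$ be a generic slice. Suppose that, for each $\fp$ above
a prime in $\mathcal P$, at most $Q$ points $\tau$ have
$e(\fp,\tau)\ge1$. Then
\[
S(\mathbf z,\mathcal P)\ll Qn^{13}+n^{\rho-1}.
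\]
\end{prop}

Two lemmas precede the proof. The first is a zero estimate over $\C$.
Its proof combines a stabilizing chain of varieties, as in
Philippon~\cite{Phi}, with the logarithmic differentials of
Ax~\cite{Ax}. A tropical computation then extracts a power of $n$ that
grows with the dimension.

\begin{lem}\label{lem:zero}
Let $\ell_1,\dots,\ell_D$ be affine functions on $\C^\rho$ such that
any $\rho+1$ of $1,\ell_1,\dots,\ell_D$ are linearly independent, and
let $L\subset\C^\rho$ be the set where no $\ell_i$ vanishes. Let
$\mathcal B\subset(\C^\times)^D$ have codimension at least $2\rho$ and
be defined by polynomials of degree at most $B$, where $B\ge1$. Suppose
that $Y\subset L$ is an irreducible subvariety of codimension
$\kappa<\rho/2$, and that $(\ell_1^n,\dots,\ell_D^n)$ maps $Y$ into
$\mathcal B$. Then
\[
n^{\rho-2\kappa}\le CB^D,
\]
where $C$ depends only on $\rho$ and $D$.
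\end{lem}

\begin{proof}
All constants in this proof depend only on $\rho$ and $D$. We work in
$L\times(\C^\times)^D$ with coordinates $(t,u)$. Let $\widetilde Y$ be
the graph of $(\ell_1^n,\dots,\ell_D^n)$ over $Y$. Say that a
polynomial has \emph{size} $a$ if its degree is at most $a$ in $t$ and
at most $aB$ in $u$.

\emph{Step 1: a variety of small degree containing $\widetilde Y$.}
Let $Z(a)$ be the common zero set of all polynomials of size $a$
vanishing on $\widetilde Y$. The largest dimension of a component of
$Z(a)$ containing $\widetilde Y$ is a non-increasing function of $a$.
Let $C_2$ be a large integer constant. For some positive integer
$a\ll1$ this dimension is the same for $a$ and for $C_2a$. Choose a
component $W\supset\widetilde Y$ of $Z(C_2a)$ of this dimension. Then
$W$ is also a component of $Z(a)$, and
\begin{equation}\label{eq:stable}
\text{a polynomial of size $C_2a$ vanishing on $\widetilde Y$ vanishes
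on $W$.}
\end{equation}
Since $W\subset L\times\mathcal B$, we have $\dim W\le D-\rho$.

Let $m=\rho+D$, and let $h$ be the codimension of $W$. We claim that
there are polynomials $P_1,\dots,P_h$ of size $(2m+1)a$ which vanish on
$W$ and have independent differentials at its generic point. Let
$\mathfrak a$ be the ideal sheaf on $\mathbb P^\rho\times\mathbb P^D$
generated by the equations of $Z(a)$, viewed as sections of
$\cO(a,aB)$. Let $\lambda\le m$ be its log canonical threshold at the
generic point of $W$. At that point the multiplier ideal
$\mathcal J(\mathfrak a^\lambda)$ is proper and radical, so it is the
ideal of $W$. By Nadel vanishing and Castelnuovo--Mumford
regularity~\cite[Sect.~9.4]{Laz}, this sheaf becomes globally generated
after twisting by the canonical bundle, by $\cO(a,aB)^{m+1}$ and by
$\cO(1,1)^{m}$. The claim follows.

\emph{Step 2: constant relations between differentials.}
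Put $\psi_i=u_i\ell_i^{-n}$ and $\omega_i=d\log\psi_i$, and consider
the matrix with rows
\[
dP_1,\dots,dP_h,\ \ell_1\omega_1,\dots,\ell_D\omega_D
\]
in the basis $dt_j$, $du_i/u_i$. If $C_2$ is large, its minors have
size $C_2a$. By~\eqref{eq:stable}, at a general point $y$ of
$\widetilde Y$ both this matrix and its first $h$ rows have their
maximal rank on $W$. So $W$ is smooth near $y$, its tangent spaces are
cut out by the $dP_j$, and $\psi|_W$ has constant rank near $y$.

For $x\in W$ near $y$ let
\[
\mathfrak c(x)=\Bigl\{\gamma\in\C^D:\sum\gamma_i\omega_i=0\text{ on }
T_xW\Bigr\}.
\]
By the constant rank theorem $\mathfrak c(x)$ depends only on
$\psi(x)$, and $\psi=1$ on $\widetilde Y$. So $\mathfrak c(x)$ is a
fixed space $\mathfrak c$ for $x\in\widetilde Y$ near $y$. For
$\gamma\in\mathfrak c$, the condition that $\sum\gamma_i\omega_i$ lie
in the span of the $dP_j$ is expressed, after multiplying by
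$\ell_1\cdots\ell_D$, by the vanishing of minors of size $C_2a$. These
vanish on $\widetilde Y$, and hence on $W$. Thus
\begin{equation}\label{eq:forms}
\sum_i\gamma_i(d\log u_i-n\,d\log\ell_i)=0\quad\text{on $W$, for all
$\gamma\in\mathfrak c$.}
\end{equation}
The $\omega_i$ vanish on $T_y\widetilde Y$, so
$\dim\mathfrak c\ge D-(\dim W-\dim Y)\ge2\rho-\kappa\ge\rho$.

\emph{Step 3: a cone of $\Trop(W)$.}
Embed $W$ in $(\C^\times)^{2D}$ by $(\ell,u)$, and write points of its
tropical variety as $(\xi,\eta)\in\R^D\times\R^D$; see~\cite{MS} for
the basic facts. The rational rays of $\Trop(W)$ come from divisorial
valuations of $\C(W)$. Taking residues in~\eqref{eq:forms} shows that
there is a subspace $U\subset\R^D$ of codimension $\rho$ with
\[
\eta-n\xi\in U\quad\text{for all }(\xi,\eta)\in\Trop(W).
\]
Choose $I\subset\{1,\dots,D\}$ with $|I|=\rho$ so that the Pl\"ucker
coordinate of $U$ indexed by the complement of $I$ has the largest
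modulus. On $U$, each coordinate in $I$ is then a combination of the
coordinates outside $I$ with coefficients of modulus at most $1$. It
follows that
\begin{equation}\label{eq:distance}
\operatorname{dist}(\xi,U)\ge\|\xi\|/D\quad\text{for }\xi\in\R^I.
\end{equation}
The $\ell_i$ with $i\in I$ are coordinates on $\C^\rho$. So there is
$I'\subset I$ with $|I'|=\rho-\kappa$ such that the $\ell_i$,
$i\in I'$, are algebraically independent on $Y$, and hence on $W$. Thus
$\Trop(W)$ projects onto $\R^{I'}$. Choose a maximal cone whose image
has an interior point in the open positive orthant. Let $\Sigma$ be its
linear span, and let $\Sigma_1$ be the projection of $\Sigma$ to the
$\xi$-coordinates. Then $\dim\Sigma_1\ge\rho-\kappa$.

Put $\xi_0=0$ and $\mathbf e_0=-(\mathbf e_1+\dots+\mathbf e_D)$. Any
$\rho+2$ of the functions $1,\ell_1,\dots,\ell_D$ satisfy a linear
relation involving all of them. So for $(\xi,\eta)\in\Trop(W)$, at most
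$\rho$ of the numbers $\xi_0,\dots,\xi_D$ exceed their minimum, and
$\xi$ lies in the span of the corresponding vectors $\mathbf e_i$. If
$\xi_i>0$ for all $i\in I'$, this span contains $\R^{I'}$. That is the
case on a non-empty open part of our cone. Therefore $\Sigma_1$ and
$\R^{I'}$ lie in a common space of dimension at most $\rho$, and
\begin{equation}\label{eq:overlap}
\dim(\Sigma_1\cap\R^{I'})\ge\rho-2\kappa.
\end{equation}

\emph{Step 4: two bounds for a covolume.}
Let $\Gamma=\Sigma\cap\Z^{2D}$, a lattice of rank $\dim W$. By the
Sturmfels--Tevelev formula~\cite[Th.~1.1]{ST}, each non-zero Pl\"ucker
coordinate of $\Gamma$ is at most, in modulus, the degree of the
corresponding coordinate projection of $W$. The points of a general
fibre of this projection are isolated solutions of equations of size
$a$. By the bihomogeneous B\'ezout theorem there are $O(B^D)$ of them.
Hence $\Gamma$ has covolume $O(B^D)$.

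For a lower bound, let $\Sigma_0$ be the kernel of $\Sigma\to\Sigma_1$,
so that $\Sigma_0\subset\{0\}\times U$. The orthogonal complement of
$\Sigma_0$ in $\Sigma$ is the graph of a linear map
$\phi:\Sigma_1\to\R^D$ with $\phi(\xi)\in n\xi+U$. The covolume of
$\Gamma$ is the product of $\det(1+\phi^*\phi)^{1/2}$ and the covolumes
of $\Gamma\cap\Sigma_0$ and of the image of $\Gamma$ in $\Sigma_1$. The
last two are lattices of integer vectors, so their covolumes are at
least $1$. By~\eqref{eq:distance} and~\eqref{eq:overlap}, at least
$\rho-2\kappa$ singular values of $\phi$ are $n/D$ or more. So the
covolume of $\Gamma$ is at least $(n/D)^{\rho-2\kappa}$.
\end{proof}

Now fix a generic slice, and put
\[
T=\lceil n^{1/4}\rceil,\qquad
B=\lceil n^{\beta}\rceil,\qquad
\beta=\frac{\rho}{2(D-2\rho)},\qquad
\Delta=nDB.
\]
Since $D\ge10\rho$, we have $\beta\le1/16$ and
$\beta D\le5\rho/8<\rho-22$. When $e=e(\fp,\tau)\ge1$, define an ideal
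of $\cO_\fp[t]$ by
\[
J(\fp,\tau)=\fp^e+(t_1-\tau_1,\dots,t_\rho-\tau_\rho)^T.
\]

\begin{lem}\label{lem:aux}
For all large $n$ there is a finite set $\mathcal F\subset\cO[t]$ of
polynomials of degree at most $\Delta$ such that
\begin{enumerate}
\item all conjugates of their coefficients are of size $e^{O(\Delta)}$;
\item they belong to every ideal $J(\fp,\tau)$; and
\item their common zero set in $L$ has codimension at least $12$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $I\subset\{1,\dots,D\}$ with $|I|=D-2\rho+1$ we seek a
non-zero polynomial $\Phi_I$ over $\cO$ in the variables $u_i$,
$i\in I$, of degree at most $B$ in each, such that
\begin{equation}\label{eq:vanishing}
\Phi_I\Bigl(\bigl((1+\lambda_i(h)/\ell_i(t))^n\bigr)_{i\in I}\Bigr)
\in(h_1,\dots,h_\rho)^T
\end{equation}
identically in $t$. Multiply by $\prod_{i\in I}(N\ell_i(t))^T$. The
coefficient of each monomial in $h$ of degree less than $T$ becomes a
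polynomial in $t$ of degree at most $DT$. So~\eqref{eq:vanishing}
amounts to at most $T^\rho(DT+1)^\rho\ll n^{\rho/2}$ linear equations
in at least $n^{\rho/2+\beta}$ unknowns. Each coefficient of these
equations is a sum of $e^{O(T\log n)}$ numbers from $\pm\mu_n$. In the
power basis of $\cO$ every element of $\mu_n$ has coordinates of size
$e^{O(n)}$. Writing the equations and unknowns in this basis and
applying Siegel's lemma over $\Z$, we obtain $\Phi_I\ne0$ with all
conjugates of its coefficients of size $e^{O(n)}$.

Let $\mathcal F$ consist of the polynomials
$N^\Delta\Phi_I(\ell_1(t)^n,\dots,\ell_D(t)^n)$. Then (1) holds. If
$e=e(\fp,\tau)\ge1$, then each $\ell_i(\tau)$ is a unit at $\fp$, and
\[
\Phi_I\bigl((\ell_i(t)^n)_i\bigr)\equiv
\Phi_I\bigl(((\ell_i(t)/\ell_i(\tau))^n)_i\bigr)\pmod{\fp^e}.
\]
By~\eqref{eq:vanishing} the right side vanishes to order $T$ at
$t=\tau$, which gives (2).

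Let $\mathcal B\subset(\C^\times)^D$ be the common zero set of the
$\Phi_I$. No $D-2\rho+1$ coordinates are algebraically independent on a
component of $\mathcal B$, so $\mathcal B$ has codimension at least
$2\rho$. If (3) failed, Lemma~\ref{lem:zero} would give
$n^{\rho-22}\ll B^D\ll n^{\beta D}$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stepanov}]
By~\eqref{eq:trivial} we may assume that $n$ is large. We use
intersection theory on $\mathbb P=\mathbb P^\rho_{\cO}$, identifying
polynomials with their homogenizations. An integral closed subscheme is
\emph{vertical} if it lies over one prime, and \emph{horizontal}
otherwise. Dimensions are absolute, so $\dim\mathbb P=\rho+1$.

For an effective cycle $Z$, let $\sigma(Z)$ be the degree of its
generic fibre plus its Faltings height, the latter taken for the
Fubini--Study metric and divided by $[\K:\mathbb Q]$. We need three
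facts from~\cite[Sect.~3.2]{BGS}. First, $\sigma$ is additive and
non-negative. Second, if $Z$ lies over $\fp$ then
$\sigma(Z)=w(\fp)\deg Z$, the degree being taken over $\cO/\fp$. Third,
let $G$ be a form over $\cO$ of degree $\delta$ whose coefficients have
all conjugates of size $e^{O(\delta)}$. If $Z$ is integral of positive
dimension and $G$ does not vanish on $Z$, then
\begin{equation}\label{eq:bezout}
\sigma(Z\cdot\dv G)\ll\delta\,\sigma(Z).
\end{equation}

A pair $(\fp,\tau)$ with $\fp$ above $\mathcal P$ and $e(\fp,\tau)\ge1$
determines a closed point $x$ of $\mathbb P$ with residue field
$\cO/\fp$, which we call \emph{marked}. Distinct pairs give distinct
points. Write $J_x=J(\fp,\tau)$. For integral $Z$ put
\[
\mathsf m(Z)=\sum_{x\in Z\text{ marked}}w(\fp)\operatorname{mult}(J_x,\cO_{Z,x}),
\]
where $\operatorname{mult}$ is Hilbert--Samuel multiplicity, and extend
$\mathsf m$ additively to cycles. The ideal $J_x$ has the parameter
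ideal $\fp^e+((t_1-\tau_1)^T,\dots,(t_\rho-\tau_\rho)^T)$ as a
reduction, so
\begin{equation}\label{eq:start}
\mathsf m(\mathbb P)=T^\rho S(\mathbf z,\mathcal P).
\end{equation}
On a vertical integral $Z$ of dimension $j$, the ideal $J_x$ restricts
to the $T$th power of the maximal ideal. Its multiplicity is thus at
most $T^j\deg Z$, and so
\begin{equation}\label{eq:vertical}
\mathsf m(Z)\le QT^j\sigma(Z).
\end{equation}
For a cycle of dimension zero, $\mathsf m(Z)\le\sigma(Z)$. Finally,
suppose that $Z$ is integral of positive dimension, that $G$ does not
vanish on $Z$, and that $G^b\in J_x$ for every marked $x$. Then
by~\cite[Th.~14.7 and~14.9]{Mat},
\begin{equation}\label{eq:multiplicity}
\mathsf m(Z)\le b\,\mathsf m(Z\cdot\dv G).
\end{equation}

We now cut $\mathbb P$ down to dimension zero. At every stage,
components containing no marked point are discarded. This leaves
$\mathsf m$ unchanged and does not increase $\sigma$. The remaining
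components are contained neither in the hyperplane at infinity nor in
any hyperplane $\ell_i=0$.

Put $Z_0=\mathbb P$. Suppose that $1\le i\le12$ and that $Z_{i-1}$ is a
horizontal cycle of codimension $i-1$. By Lemma~\ref{lem:aux}(3), each
of its components can be cut by a member of $\mathcal F$ that does not
vanish on it. Write the resulting cycle as $Z_i+V_i$, with $Z_i$
horizontal and $V_i$ vertical. By~\eqref{eq:bezout},
by~\eqref{eq:multiplicity} with $b=1$, and by~\eqref{eq:vertical},
\[
\sigma(Z_i+V_i)\ll\Delta^i,\quad
\mathsf m(Z_{i-1})\le\mathsf m(Z_i)+\mathsf m(V_i),\quad
\mathsf m(V_i)\ll QT^{\rho}\Delta^{i}.
\]
Hence $\mathsf m(\mathbb P)\le\mathsf m(Z_{12})+O(QT^\rho\Delta^{12})$.

The cycle $Z_{12}$ has dimension $\rho-11$. We cut it a further
$\rho-11$ times, now using the polynomials $G_i=N^n(\ell_i^n-1)$ and
keeping both horizontal and vertical components. The $G_i$ cannot all
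vanish on a horizontal component, by (A3). They cannot all vanish on a
vertical component of positive dimension, since
$t_1^n=\dots=t_\rho^n=1$ has finitely many solutions in each fibre.
Moreover $G_i\in\fp^e+(t_1-\tau_1,\dots,t_\rho-\tau_\rho)$ at each
marked point, so $G_i^T\in J_x$. By~\eqref{eq:bezout}
and~\eqref{eq:multiplicity} with $b=T$,
\[
\mathsf m(Z_{12})\ll T^{\rho-11}n^{\rho-11}\Delta^{12}.
\]
Now~\eqref{eq:start} gives
\[
S(\mathbf z,\mathcal P)\ll Q\Delta^{12}+n^{\rho-11}\Delta^{12}T^{-11}.
\]
Since $\Delta^{12}\ll n^{51/4}$ and $T^{11}\ge n^{11/4}$, the result
follows.
\end{proof}

\section{Main Results}

The two preceding sections combine to show that the ordinary primes are
negligible.

\begin{prop}\label{prop:ordinary}
We have $\sum_{p\text{ ordinary}}L_p(n)\ll n^{r-1}$. Consequently, for
all $n\ge1$ and all $p\nmid nN$,
\begin{equation}\label{eq:oneprime}
L_p(n)\le n^r\log p+O(n^{r-1}).
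\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal P$ be the set of ordinary primes. By
Lemma~\ref{lem:holder} and~\eqref{eq:saving},
Proposition~\ref{prop:stepanov} applies with $Q=2^\nu n^{\rho-14}$. So
each of the at most $n^{r-\rho}$ generic slices contributes
$O(n^{\rho-1})$ to~\eqref{eq:slices}. By Lemma~\ref{lem:generic}
and~\eqref{eq:trivial}, the other slices contribute $O(n^{r-1})$ in
all. The second statement follows from the first, from
Lemma~\ref{lem:thick}, and from $X_p(n)\le n^r$; the case $n=1$ is
trivial.
\end{proof}

It remains to bound the primes excluded so far. Write $v_p(n)$ for the
exponent of $p$ in $n$.

\begin{prop}\label{prop:ramified}
If $p\mid nN$, then $L_p(n)\ll(1+v_p(n))\,n^r\log p$.
\end{prop}

\begin{proof}
We use the following standard fact. If $G$ is a finite abelian group,
then the maximal order of the group algebra of $G$ is carried into the
integral group ring by multiplication by $|G|$. So if an ideal of
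$\W[G]$ has an element of valuation at most $b\in\Z$ under every
character of $G$, then it contains $|G|p^b$.

Suppose that $p\mid N$. Tate and Voloch~\cite{TaVo} proved that the
non-zero values of a fixed linear form at roots of unity have bounded
$p$-adic valuation. With (A3), this shows that $A_n\otimes\W$ is killed
by $n^dp^{O(1)}$. By (A1) we can solve the equations $f=0$ modulo $p$
for $c$ of the variables, so $\dim_{\F_p}A_n/pA_n\le n^r$. Hence
$L_p(n)\ll(1+v_p(n))n^r$.

Now suppose that $p\nmid N$ and $n=p^am$, with $a\ge1$ and $p\nmid m$.
Then $A_n\otimes\W$ is the product over $\zeta\in\mu_m^d$ of the rings
\[
A_\zeta=\W[u]/\bigl(f(\zeta u),\,u_1^{p^a}-1,\dots,u_d^{p^a}-1\bigr).
\]
We have $A_\zeta=0$ unless $e_p(\zeta)\ge1$, and as before $A_\zeta/p$
has dimension at most $p^{ar}$.

We claim that if $\eta\in\mu_{p^a}^d$ and $p^b$ divides
$f_j(\zeta\eta)$, then $p^b$ divides $f_j(\zeta)$. Write
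$f_j(\zeta\eta)=P(\epsilon)$, where $\epsilon$ is a primitive $p^a$th
root of unity, and $P\in\W[X]$ has degree less than $p^a$, has at most
$|\mathcal A|<p$ terms, and satisfies $P(1)=f_j(\zeta)$. Modulo $p^b$,
the polynomial $P$ is a multiple of $\sum_{i<p}X^{ip^{a-1}}$. So its
coefficients are constant modulo $p^b$ on each residue class of
exponents modulo $p^{a-1}$. Each class contains a zero coefficient, and
the claim follows.

Thus $\min_jv(f_j(\zeta\eta))<e_p(\zeta)+1$ for every $\eta$, and
$A_\zeta$ is killed by $p^{ad+e_p(\zeta)+1}$. Summing over $\zeta$
gives
\[
L_p(n)\le p^{ar}\bigl((ad+1)X_p(m)\log p+L_p(m)\bigr).
\]
Now use $X_p(m)\le m^r$ and~\eqref{eq:oneprime} with $m$ in place
of~$n$.
\end{proof}

The main theorem says that the prime powers close to rational multiples
of $n$ account for essentially all the periodic points whose order is
prime to $nN$, and that the other points do not change the maximal
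order of growth. We repeat the standing assumptions in its statement.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0$ with the following property. Let
$f$ be an admissible system with $c\ge c_0$ and $s\ge c+c_0$, let
$\alpha$ be the $\Z^d$-action dual to $R_d/(f_1,\dots,f_c)$, and put
$r=d-c=\entrk(\alpha)-1$.
\begin{enumerate}
\item Let $F_n'$ be the subgroup of $F_n(\alpha)$ consisting of the
elements whose order is coprime to $nN$. Then
\[
\log|F_n'|=\sum_{\substack{q\ge2\\ \gcd(q,nN)=1}}
\Lambda(q)\frac{\gcd(n,q-1)^d}{q^{c}}+O\bigl(n^{r-1/d}\bigr).
\]
\item The whole group satisfies
\[
1\le\limsup_{n\to\infty}\frac{\log|F_n(\alpha)|}{n^r\log n}<\infty.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $n\ge2$, and put $H=n^{1/(5d)}$ and $\mathcal Q=\mathcal Q(H)$. No
prime has two powers $q<q'$ in $\mathcal Q$. Indeed, the field
$\F_q\cap\F_{q'}$ would contain at least $n/H^2$ elements of $\mu_n$.
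As a proper subfield of $\F_{q'}$ it has at most $(Hn)^{1/2}$ elements,
and this contradicts $H^5<n$. Let $\mathcal P_0$ be the set of primes
having a power in $\mathcal Q$.

Since $\log|F_n'|=\sum_{p\nmid nN}L_p(n)$ and
$L_p(n)\ge X_p(n)\log p$, Proposition~\ref{prop:ordinary} and
Lemma~\ref{lem:thick} give
\[
0\le\log|F_n'|-\sum_{p\in\mathcal P_0}X_p(n)\log p
\le\sum_{\substack{p\text{ special}\\ p\notin\mathcal P_0}}X_p(n)\log p
+O(n^{r-1}).
\]
By Lemma~\ref{lem:sumproduct}, each prime in the last sum has $H_p>H$
and $\log p\ll\log n$. By Lemma~\ref{lem:holder} and~\eqref{eq:saving},
it has $X_p(n)\ll n^rH_p^{-280}$. By~\eqref{eq:few}, at most $Y^3$
special primes have $H_p\le Y$. Summing over dyadic ranges of $H_p$
bounds the last sum by $O(n^rH^{-277}\log n)$.

Next, Lemma~\ref{lem:weil} and~\eqref{eq:few} give
\[
\sum_{p\in\mathcal P_0}X_p(n)\log p
=\sum_{q\in\mathcal Q}\Lambda(q)n_q^dq^{-c}
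+O\bigl((H^{7/2}n^{r-1/2}+H^{d+3}n^{r-1})\log n\bigr).
\]
To complete the sum, note that any $q$ is determined by the integers
$i=n/n_q$ and $j=(q-1)/n_q$, and that
\begin{equation}\label{eq:term}
\Lambda(q)n_q^dq^{-c}\le n^ri^{-r}j^{-c}\log(jn+1).
\end{equation}
If a prime power $q$ coprime to $nN$ is not in $\mathcal Q$, then $i>H$
or $j>H-1$. Since $r,c\ge c_0$, these terms contribute
$O(n^rH^{-277}\log n)$. All the errors are $O(n^{r-1/d})$, which
proves~(1).

By~\eqref{eq:term}, the sum in (1) is $O(n^r\log n)$. By
Proposition~\ref{prop:ramified}, the primes dividing $nN$ contribute
$O(n^r\log n)$ to $\log|F_n(\alpha)|$. This gives the upper bound
in~(2). For the lower bound take $n=p-1$ with $p$ a large prime. The
single term $q=p$ in (1) is then asymptotic to $n^r\log n$.
\end{proof}

\begin{rmk}
For these actions the entropy rank can be read off from the periodic
point counts:
\[
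\entrk(\alpha)=1+\limsup_{n\to\infty}
\frac{\log\log(2+|F_n(\alpha)|)}{\log n}.
\]
The main term in Theorem~\ref{thm:main}(1) depends only on $d$, $c$
and $N$. So, away from finitely many primes and the primes dividing
$n$, the counts for any two such actions with the same $d$ and the same
entropy rank have logarithms differing by $O(n^{r-1/d})$.
\end{rmk}

\section{Further examples}

The first example is an explicit expansive action to which the theorem
applies.

\begin{eg}\label{eg:binomial}
Let $c\ge c_0$ and $s=d\ge c+c_0$, and take
\[
f_1=u_1+\dots+u_d+d+1,\qquad
f_j=\sum_{i=1}^{d}\binom{i-1}{j-1}u_i\quad(2\le j\le c).
\]
The maximal minors of the coefficient matrix are non-zero multiples of
Vandermonde determinants, and the first of them is $1$. The polynomial
$f_1$ has no zero on the unit torus, so the action is
expansive~\cite[Th.~6.5]{Sch} and the system is admissible. The group
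$X$ consists of the points $x\in(\R/\Z)^{\Z^d}$ satisfying $c$ linear
relations between each $x_{\mathbf m}$ and its neighbours
$x_{\mathbf m+\mathbf e_i}$. Its entropy rank is $d-c+1$, and
$\log|F_n|$ has maximal order $n^{d-c}\log n$.
\end{eg}

\begin{eg}
Take any action as in Theorem~\ref{thm:main}, and let $n$ be a large
prime. Some $f_j(1,\dots,1)$ is non-zero, so $L_n(n)=0$. The primes
dividing $N$ contribute $O(n^r)$ by Proposition~\ref{prop:ramified}.
Hence
\[
\frac{\log|F_n(\alpha)|}{n^r}=\sum_{j\ge1}\frac{\Lambda(jn+1)}{j^c}+O(1).
\]
Now $n+1$ can be a power only of $2$, and $2n+1$ can be a proper power
only of $3$. The terms with $j\ge3$ add up to less than
$2^{-c-2}\log n$. So for all large primes $n$, the number $2n+1$ is
prime if and only if
\[
\log|F_n(\alpha)|>2^{-c-1}n^r\log n.
\]
Thus the periodic point counts detect the Sophie Germain primes.
\end{eg}

The last two examples show that some non-degeneracy is needed.

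\begin{eg}
Adjoin to Example~\ref{eg:binomial} a variable $u_{d+1}$ that occurs in
no equation, so that (A2) fails. This multiplies $\log|F_n'|$ by $n$.
On the other hand, the term indexed by $q$ in the formula of
Theorem~\ref{thm:main}(1) is multiplied only by $\gcd(n,q-1)$. Taking
$n=2(p-1)$ and $q=p$ shows that the formula is false for the new
action.
\end{eg}

\begin{eg}
Let $d=r+2$ and $M=R_d/(u_1-2,u_2-3)$. This action is mixing and
expansive, it has entropy rank $r+1$, and
\[
\log|F_n(\alpha_M)|=n^r\log\gcd(2^n-1,3^n-1).
\]
Adleman, Pomerance and Rumely~\cite[Prop.~10]{APR} showed that
infinitely many $n$ have at least $\exp(\delta\log n/\log\log n)$
divisors of the form $p-1$, for some $\delta>0$. So the bound
$O(n^r\log n)$ fails here. The weaker bound $n^{r+o(1)}$ may well hold
for every mixing expansive action on a connected group with entropy
rank $r+1<d$. This example shows that a proof would have to settle the
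problem for $\times2,\times3$ as well.
\end{eg}

\begin{thebibliography}{99}

\bibitem{APR} L.~M. Adleman, C.~Pomerance and R.~S. Rumely, \emph{On
distinguishing prime numbers from composite numbers}, Ann. of Math.
\textbf{117} (1983), 173--206.

\bibitem{AR} N.~Ailon and Z.~Rudnick, \emph{Torsion points on curves
and common divisors of $a^k-1$ and $b^k-1$}, Acta Arith. \textbf{113}
(2004), 31--38.

\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math.
\textbf{93} (1971), 252--268.

\bibitem{BGS} J.-B. Bost, H.~Gillet and C.~Soul\'e, \emph{Heights of
projective varieties and positive Green forms}, J. Amer. Math. Soc.
\textbf{7} (1994), 903--1027.

\bibitem{BGK} J.~Bourgain, A.~A. Glibichuk and S.~V. Konyagin,
\emph{Estimates for the number of sums and products and for exponential
sums in fields of prime order}, J. London Math. Soc. \textbf{73}
(2006), 380--398.

\bibitem{BKT} J.~Bourgain, N.~Katz and T.~Tao, \emph{A sum-product
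estimate in finite fields, and applications}, Geom. Funct. Anal.
\textbf{14} (2004), 27--57.

\bibitem{BL} M.~Boyle and D.~Lind, \emph{Expansive subdynamics}, Trans.
Amer. Math. Soc. \textbf{349} (1997), 55--102.

\bibitem{BCZ} Y.~Bugeaud, P.~Corvaja and U.~Zannier, \emph{An upper
bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243}
(2003), 79--84.

\bibitem{CD} F.~Campagna and G.~A. Dill, \emph{Arithmetic unlikely
intersections in powers of the multiplicative group}, with an appendix
joint with R.~Wilms, arXiv:2607.15741.

\bibitem{CZ05} P.~Corvaja and U.~Zannier, \emph{A lower bound for the
height of a rational function at $S$-unit points}, Monatsh. Math.
\textbf{144} (2005), 203--224.

\bibitem{CZ13} P.~Corvaja and U.~Zannier, \emph{Greatest common
divisors of $u-1$, $v-1$ in positive characteristic and rational points
on curves over finite fields}, J. Eur. Math. Soc. \textbf{15} (2013),
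1927--1942.

\bibitem{Dim} V.~Dimitrov, \emph{Convergence to the Mahler measure and
the distribution of periodic points for algebraic Noetherian
$\Z^d$-actions}, arXiv:1611.04664.

\bibitem{ELMW} M.~Einsiedler, D.~Lind, R.~Miles and T.~Ward,
\emph{Expansive subdynamics for algebraic $\Z^d$-actions}, Ergodic
Theory Dynam. Systems \textbf{21} (2001), 1695--1729.

\bibitem{HBK} D.~R. Heath-Brown and S.~Konyagin, \emph{New bounds for
Gauss sums derived from $k$th powers, and for Heilbronn's exponential
sum}, Q. J. Math. \textbf{51} (2000), 221--235.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry
II}, Springer, 2004.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite fields}, second
ed., Cambridge University Press, 1997.

\bibitem{LSV} D.~Lind, K.~Schmidt and E.~Verbitskiy, \emph{Homoclinic
points, atoral polynomials, and periodic points of algebraic
$\Z^d$-actions}, Ergodic Theory Dynam. Systems \textbf{33} (2013),
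1060--1081.

\bibitem{LSW} D.~Lind, K.~Schmidt and T.~Ward, \emph{Mahler measure and
entropy for commuting automorphisms of compact groups}, Invent. Math.
\textbf{101} (1990), 593--629.

\bibitem{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to
tropical geometry}, American Mathematical Society, 2015.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge
University Press, 1989.

\bibitem{Miles} R.~Miles, \emph{A natural boundary for the dynamical
zeta function for commuting group automorphisms}, Proc. Amer. Math.
Soc. \textbf{143} (2015), 2927--2933.

\bibitem{MW} R.~Miles and T.~Ward, \emph{Periodic point data detects
subdynamics in entropy rank one}, Ergodic Theory Dynam. Systems
\textbf{26} (2006), 1913--1930.

\bibitem{Phi} P.~Philippon, \emph{Lemmes de z\'eros dans les groupes
alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114}
(1986), 355--383.

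\bibitem{Sch} K.~Schmidt, \emph{Dynamical systems of algebraic origin},
Birkh\"auser, 1995.

\bibitem{SV} I.~D. Shkredov and I.~V. Vyugin, \emph{On additive shifts
of multiplicative subgroups}, Sb. Math. \textbf{203} (2012), 844--863.

\bibitem{ST} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for
tropical varieties}, Math. Res. Lett. \textbf{15} (2008), 543--562.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge
University Press, 2006.

\bibitem{TaVo} J.~Tate and J.~F. Voloch, \emph{Linear forms in $p$-adic
roots of unity}, Internat. Math. Res. Notices (1996), no.~12, 589--601.

\end{thebibliography}

\end{document}
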